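\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\CS}{\mathrm{CS}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\CT}{\mathrm{CSTC}}
\newcommand{\ax}{\operatorname{ax}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mv}[1]{\rightarrow_{#1}}
\newcommand{\hi}[1]{\rightarrow^{+}_{#1}}
\newcommand{\lo}[1]{\rightarrow^{-}_{#1}}

\begin{document}

\title{Totally Symmetric Plane Partitions and Colored Lattice Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct bijections between totally symmetric plane partitions and systems of nonintersecting paths that end at a wall, with colors on some of the endpoints. One family of paths serves for the cubes of side $2n$ and $2n+1$. We deduce a bijective proof, with a refinement, of the factorization $|\CS_{2n}|=|\TS_{2n}|\,|\CT_{2n}|$ for cyclically symmetric plane partitions, and of its analogues for cubes of odd side. Together, these bijections reduce Stembridge's enumeration of totally symmetric plane partitions to Andrews' enumeration of cyclically symmetric ones.
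\end{abstract}

\maketitle

\section{Introduction}

\subsection{Plane partitions with cyclic symmetry}
A \emph{plane partition} in the $N$-cube is an $N\times N$ array $\pi=(\pi_{ij})$ with entries in $\{0,\dots,N\}$ and weakly decreasing rows and columns. We identify it with the set of triples $(i,j,k)\in[N]^3$ such that $k\le\pi_{ij}$. It is \emph{cyclically symmetric} if this set is invariant under cyclic shifts of the coordinates, and \emph{totally symmetric} if it is invariant under all their permutations. Let $\CS_N$ and $\TS_N$ denote these two classes. For even $N$, let $\CT_N$ consist of the $\pi\in\CS_N$ that are \emph{transpose-complementary}, that is, $\pi_{ij}+\pi_{N+1-j,N+1-i}=N$ for all $i,j$.

Andrews \cite{Andrews} proved that
\begin{equation}\label{eq:cs}
|\CS_N|=\prod_{(i,j,k)}\frac{i+j+k-1}{i+j+k-2},
\end{equation}
where the product takes one triple from each orbit of the cyclic shift on $[N]^3$. Mills, Robbins and Rumsey \cite{MRR} enumerated $\CT_N$. The totally symmetric class was the last of the ten symmetry classes in \cite{Stanley} to be counted. Stembridge \cite{Stembridge} proved that
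\begin{equation}\label{eq:ts}
|\TS_N|=\prod_{1\le i\le j\le k\le N}\frac{i+j+k-1}{i+j+k-2}
\end{equation}
by reducing a Pfaffian to a determinant through matrix manipulations. Computer-assisted proofs of \eqref{eq:ts} and of its $q$-analogue are in \cite{APS,KKZ}.

\subsection{The factorization problem}
The product formulae imply that
\begin{equation}\label{eq:fact}
|\CS_{2n}|=|\TS_{2n}|\cdot|\CT_{2n}|.
\end{equation}
This is one of four factorizations, involving all ten classes, that Ciucu \cite{Ciucu-4} collected as steps towards a uniform treatment. Proofs that avoid the product formulae were given for the other three in \cite{Ciucu-99,CK-holes,Ciucu-4}; see also \cite{Byun}. To our knowledge, no bijective proof of \eqref{eq:fact} has been found. We give one here.

The difficulty is that a totally symmetric plane partition is a family of paths with free ends, while the other two classes have no free boundary. Eu, Fu, Hou and Hsu \cite{EFHH} removed a free end in another setting. By cascades of reversible step replacements, they turned standard Young tableaux with at most $2d+1$ rows into closed paths, the colored Motzkin paths. The tableaux with at most $2d$ rows correspond to the same paths, with the level steps confined to a wall. We follow their plan, with different replacement rules, and obtain a similar relation between the even and odd cases.

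\subsection{Colored path systems}
A \emph{state} of order $n$ is a sequence of integers $p=(p_1<\dots<p_n)$, also regarded as a set of particles. We write $p'$ for $p$ with $p_1$ deleted and $p+a$ for its translate by $a$. The notation $p\ge a$ means that all entries are at least $a$. For states of the same order, a \emph{move} $p\mv{c}q$ means that
\[
q_i-p_i\in\{c,c+1\}\qquad\text{for all } i.
\]
A \emph{system} starting at $p$ is a sequence of states $(p^0,\dots,p^{n-1})$ with $p^0=p$ and $(p^k)'\mv{-2}p^{k+1}$ for $0\le k\le n-2$. It describes $n$ nonintersecting paths with steps $(1,-1)$ and $(1,-2)$, ending at the points $(k,p^k_1)$. The numbers $p^k_1$ are its \emph{exits}. There is one empty system, of order $0$.

Let $\N(p)$ be the set of systems starting at $p$ whose exits lie in $\{0,1\}$, and let $\D(p)$ be the subset in which all exits are $0$. Both sets are empty unless $p\ge0$. Put
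\[
\PP_n=\bigsqcup_{p\text{ of order }n}\N(p)\times\N(p).
\]
Throughout, a \emph{color} is $0$ or $1$. The set $\widehat\PP_n$ is obtained from $\PP_n$ by coloring the exits that equal $1$. The set $\overline\PP_n$ is obtained by coloring all $2n$ exits.

\subsection{Main result}
For a plane partition $\pi$, define
\[
\ax(\pi)=\#\{(i,j): i<j,\ 2\pi_{ij}=i+j-1\}.
\]

\begin{thm}\label{thm:paths}
For $n\ge0$, there are explicit bijections
\[
\phi:\TS_{2n}\to\widehat\PP_n\qquad\text{and}\qquad\psi:\TS_{2n+1}\to\{0,1\}\times\overline\PP_n .
\]
Moreover, $\ax(\pi)$ is the number of exits equal to $0$ in the second system of $\phi(\pi)$.
\end{thm}

\begin{thm}\label{thm:fact}
For $n\ge0$, there are explicit bijections
\begin{align}
\CS_{2n}&\longleftrightarrow\TS_{2n}\times\CT_{2n},\label{eq:b1}\\
\CS_{2n+1}&\longleftrightarrow\{0,1\}\times\TS_{2n}\times\CT_{2n+2},\label{eq:b2}\\
\TS_{2n+1}&\longleftrightarrow\{0,1\}^{2n+1}\times\CT_{2n+2}.\label{eq:b3}
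\end{align}
In \eqref{eq:b1} and \eqref{eq:b2}, a plane partition and its totally symmetric factor have the same value of $\ax$.
\end{thm}

No signs or cancellations are used, and each map and its inverse take $O(n^2)$ operations. The equalities of cardinalities in Theorem~\ref{thm:fact} also follow from the known product formulae. We have not found the refinement by $\ax$ in the literature, even as a counting statement.

Section 2 sets up the step replacements. Section 3 folds a totally symmetric plane partition into two path systems. The maps $\phi$ and $\psi$ are constructed in sections 4 and 5. Section 6 proves Theorem~\ref{thm:fact} and derives \eqref{eq:ts} from \eqref{eq:cs}.

\subsection{Related constructions}
Several ingredients come from earlier work.
\begin{itemize}
\item \emph{Local rules.} Lemma~\ref{lem:mm} is the Bender--Knuth involution \cite{BK}. Lemma~\ref{lem:mj} is a local rule for the dual Knuth correspondence, as in Fomin \cite{Fomin}.
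\item \emph{Folding.} Exchanging two matchings along alternating paths is the mechanism of Ciucu's factorization theorem \cite{Ciucu-97}; see also Fulmek and Kleber \cite{FK}. Proposition~\ref{pro:foldCS} is an explicit form of the application of that theorem to $\CS_N$ by Ciucu and Krattenthaler \cite{CK-II}.
\item \emph{Free boundaries.} Proposition~\ref{pro:foldTS} plays the role of the reductions of a Pfaffian to a determinant of half the size in \cite{Gordon,Stembridge}. The powers of $2$ in it are related to Okada's formula for the square of a sum of minors \cite{Okada} and to Byun's reflection principle \cite{Byun}.
\end{itemize}

\section{Step replacements}

In a move $p\mv{c}q$, the $i$th step is \emph{low} if $q_i-p_i=c$ and \emph{high} otherwise. We write $p\hi{c}q$ for a move whose high steps are colored, and $p\lo{c}q$ for one whose low steps are colored. Reading a move backwards interchanges low and high steps, so
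\begin{equation}\label{eq:rev}
p\hi{0}q\iff q\lo{-1}p,\qquad\qquad p\lo{0}q\iff q\hi{-1}p.
\end{equation}
For $e\in\{0,1\}$, let $\N^e(p)$ be the set of systems in $\N(p)$ with the exits equal to $e$ colored.

A coloring is stored as a binary word, with particles read from the lowest up and exits read in order of $k$. When a bijection preserves the number of items to be colored, it carries this word over unchanged.

\subsection{Two switches}

\begin{lem}\label{lem:mm}
Fix states $p,q$ and integers $c,d$. There is a bijection between the chains $p\mv{c}r\mv{d}q$ and the chains $p\mv{d}x\mv{c}q$. The moves $p\mv{c}r$ and $x\mv{c}q$ have the same number of high steps, and so do $r\mv{d}q$ and $p\mv{d}x$.
\end{lem}

\begin{proof}
After translating $r$, $x$ and $q$, we may assume $c=d=0$. The two steps of a particle form one of the words $00,01,10,11$. Only the particles with $q_i-p_i=1$ have a choice, between $01$ and $10$. Group them into maximal runs with consecutive values of $p_i$.

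We always have $r_i\le p_i+1\le r_{i+1}$. Since $q_i<q_{i+1}$, the equality $r_i=r_{i+1}$ occurs exactly when $i$ and $i+1$ lie in one run and have the words $10$ and $01$, respectively. Thus $r$ is a state if and only if each run reads $(01)^\alpha(10)^\beta$ from the bottom. Replace each such run by $(01)^\beta(10)^\alpha$. This involution has the stated property.
\end{proof}

For states of order $n$, define
\begin{align*}
p\prec q\quad&\text{if}\quad p_1\le q_1<p_2\le q_2<\dots<p_n\le q_n,\\
p\trianglelefteq q\quad&\text{if}\quad p_1\le q_1\le p_2\le q_2\le\dots\le p_n\le q_n .
\end{align*}
We call $p\prec q$ a \emph{jump}.

\begin{lem}\label{lem:mj}
Fix states $p,q$ of the same order.
\begin{enumerate}
\item[(i)] A chain $p\mv{0}r\prec q$ exists if and only if $p\trianglelefteq q$. In that case the chains correspond to the colorings of $p\setminus q$, where $p_i\in p\setminus q$ has color $r_i-p_i$.
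\item[(ii)] For every $c$, there is a bijection between the chains $p\mv{c}r\prec q$ and the chains $p\prec x\mv{c}q$ that preserves the number of high steps.
\end{enumerate}
\end{lem}

\begin{proof}
Again assume $c=0$, and put $q_0=-\infty$ and $p_{n+1}=\infty$. The conditions on $r$ and on $x$ are
\[
r_i\in\{p_i,p_i+1\}\cap(q_{i-1},q_i],\qquad x_i\in\{q_i-1,q_i\}\cap[p_i,p_{i+1}),
\]
independently for each $i$. Each family of conditions is solvable exactly when $p\trianglelefteq q$.

Assume this. If $p_i=q_i$ then $r_i=x_i=p_i$. The other indices split into maximal intervals $[i,j]$ with $q_l=p_{l+1}$ for $i\le l<j$. The numbers $p_i$ at the starts of these intervals are the elements of $p\setminus q$. On such an interval, $r_l=p_l+1$ is forced for $l>i$, and $x_l=q_l-1$ is forced for $l<j$. The differences $r_i-p_i$ and $q_j-x_j$ may each be $0$ or $1$. This proves (i). Setting $q_j-x_j=r_i-p_i$ proves (ii).
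\end{proof}

An application of Lemma~\ref{lem:mm} or Lemma~\ref{lem:mj}(ii), in either direction, is called a \emph{switch}.

\subsection{Passing through a system}
Let $\diamond$ stand for either $\mv{-1}$ or $\prec$. The following cascade pushes $\diamond$ through a system. Its input is a relation $p\diamond q$ and a system $T=(q^0,\dots,q^{n-1})\in\D(q)$.

\medskip\noindent
{\bf Algorithm A.} Set $p^0=p$. For $k=0,\dots,n-2$, do the following.
\begin{enumerate}
\item[(A1)] Delete the lowest particle from both sides of $p^k\diamond q^k$.
\item[(A2)] Switch $(p^k)'\diamond(q^k)'\mv{-2}q^{k+1}$ into $(p^k)'\mv{-2}p^{k+1}\diamond q^{k+1}$.
\end{enumerate}
The output is the system $(p^0,\dots,p^{n-1})$.
\medskip

Let $\F(p)$ be the set of systems starting at $p$ such that $p^k_1\le0$ and $(p^k)'\ge1$ for all $k$.

\begin{pro}\label{pro:A}
Fix $p$. If $\diamond$ is $\mv{-1}$, algorithm A is a bijection from the pairs $(q,T)$ onto $\N(p)$, and the number of low steps of $p\mv{-1}q$ equals the number of exits equal to $1$. If $\diamond$ is $\prec$, it is a bijection from the pairs $(q,T)$ onto $\F(p)$.
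\end{pro}

\begin{proof}
Write $q=(0,y)$. The relation $p\diamond q$ is equivalent to $p'\diamond y$ together with a condition on $p$ alone. This condition is $p_1\in\{0,1\}$ in the first case, and $p_1\le0$, $p'\ge1$ in the second. This settles order $1$.

For larger orders, suppose that $p$ satisfies the condition. A pair $(q,T)$ is then the same as a chain $p'\diamond y\mv{-2}q^1$ together with a system in $\D(q^1)$. Indeed, $y\ge1$ follows from $q^1\ge0$, so $(0,y)$ is always a state. The switch turns these chains bijectively into the chains $p'\mv{-2}p^1\diamond q^1$, and induction applies to $p^1$.

In the first case the deleted step is low exactly when $p_1=1$, and the switch preserves the number of the remaining low steps.
\end{proof}

Carrying the colors along, we obtain bijections
\begin{equation}\label{eq:A}
\begin{aligned}
\{\,p\lo{-1}q,\ T\in\D(q)\,\}&\longleftrightarrow\N^1(p),\\
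\{\,p\hi{-1}q,\ T\in\D(q)\,\}&\longleftrightarrow\N^0(p).
\end{aligned}
\end{equation}

\subsection{Trading a jump for colors}
The free boundary will appear as a jump. The next algorithm removes it. Its input is a chain $u\mv{0}x\prec t$ with $u\ge-1$ and a system $T\in\D(t)$.

\medskip\noindent
{\bf Algorithm B.}
\begin{enumerate}
\item[(B1)] Apply algorithm A to $x\prec t$ and $T$, obtaining $(x^0,\dots,x^{n-1})\in\F(x)$.
\item[(B2)] Put $u^0=u+1$, and $u^k=(x^{k-1})'-1$ for $1\le k\le n-1$. Whenever $u^k_1=0$, give this exit the color $-x^k_1$. The result lies in $\N^0(u+1)$.
\item[(B3)] Use \eqref{eq:A} backwards to get $u+1\hi{-1}\tilde t$ and $\tilde T\in\D(\tilde t)$. Rewrite this move as $u\hi{0}\tilde t$.
\end{enumerate}

\begin{pro}\label{pro:B}
For each state $u\ge-1$, algorithm B is a bijection
\[
\{\,u\mv{0}x\prec t,\ T\in\D(t)\,\}\longleftrightarrow\{\,u\hi{0}\tilde t,\ \tilde T\in\D(\tilde t)\,\}.
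\]
\end{pro}

\begin{proof}
By Proposition~\ref{pro:A}, only (B2) needs to be checked. We have $u^k\ge0$ for all $k$: for $k=0$ by hypothesis, and for $k\ge1$ by the definition of $\F(x)$. The moves $u\mv{0}x^0$ and $(x^{k-1})'\mv{-2}x^k$ say precisely that
\begin{equation}\label{eq:B}
u^k\mv{-2}x^k-1\qquad(0\le k\le n-1).
\end{equation}
Deleting the lowest particle gives $(u^k)'\mv{-2}u^{k+1}$. For the lowest particle, $u^k_1\ge0\ge x^k_1$ and \eqref{eq:B} leave the three possibilities
\[
(u^k_1,x^k_1)=(1,0),\ (0,0),\ (0,-1).
\]
So the result is in $\N^0(u+1)$.

Conversely, take an element of $\N^0(u+1)$. Its $k$th exit, with its color if it has one, determines $x^k_1$ from this list. Put $(x^k)'=u^{k+1}+1$, with $u^n$ empty. Then $x^k_1\le0$, $(x^k)'\ge1$, and \eqref{eq:B} holds. This is the inverse of (B2).
\end{proof}

\section{The folding stage}

\subsection{Sorting two sheets}
Let $G$ be a bipartite graph, with classes $L$ and $R$, drawn without crossings in a disc. Some vertices of degree one, the \emph{terminals}, lie on the boundary and are listed in their order along it. A \emph{sheet} is a matching that covers every vertex other than a terminal, and possibly some terminals.

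For an ordered pair of sheets $(A,B)$, a terminal is \emph{active} if exactly one of the two sheets covers it. An active terminal is a \emph{source} if it is in $L$ and covered by $A$, or in $R$ and covered by $B$. Otherwise it is a \emph{sink}. The pair is \emph{sorted} if its active terminals read source, sink, source, sink, and so on.

\begin{lem}\label{lem:sort}
The number of active terminals of a pair is even, say $2h$. Pairs of sheets correspond bijectively to sorted pairs together with a word in $\{0,1\}^h$. The correspondence preserves the intersection and the symmetric difference of the two sheets.
\end{lem}

\begin{proof}
The symmetric difference consists of disjoint cycles and paths, and the ends of the paths are the active terminals. Direct the edges of $A\setminus B$ from $L$ to $R$ and those of $B\setminus A$ from $R$ to $L$. Each path then runs from a source to a sink.

Number the active terminals $1,\dots,2h$. By planarity, those lying between the two ends of a path are joined among themselves. So each path has one odd and one even end. Exchanging $A$ and $B$ along a path reverses that path and changes nothing else.

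Let the $i$th letter of the word be $1$ if terminal $2i-1$ is a sink, and $0$ otherwise. Exchange along the paths whose letter is $1$. The result is sorted, and the same exchanges recover $(A,B)$.
\end{proof}

\subsection{The wedge}
Plane partitions in the $N$-cube correspond to lozenge tilings of a regular hexagon of side $N$, that is, to perfect matchings of its unit triangles. We use the standard description of the symmetry classes \cite{Kuperberg}:
\begin{itemize}
\item $\CS_N$ consists of the tilings invariant under rotation by $120^\circ$;
\item $\TS_N$ consists of those invariant under reflection in the three long diagonals;
\item $\CT_N$ consists of those invariant under reflection in the three lines that join midpoints of opposite sides.
\end{itemize}

Put $n=\lfloor N/2\rfloor$. Center the hexagon at the origin with one long diagonal vertical, and let $(k,y)$ denote the point $(k\sqrt3/2,\,y)$. The \emph{wall} is the ray $y=3k/2$, $k\ge0$, at angle $60^\circ$. The \emph{wedge} is the part of the hexagon between the wall and the upward vertical ray.

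Draw $\pi$ with the cells $i<j$ in the left half. The top face of the stack at $(i,j)$ is centered at height $\pi_{ij}-(i+j-1)/2$. Thus $\ax(\pi)$ counts the lozenges whose long diagonal lies on the left half of the horizontal axis. For $\pi\in\CS_N$, rotation shows that it also counts the lozenges whose long diagonal lies on the wall.

Let $L(k,z)$ and $R(k,z)$ be the unit triangles to the left and right of the segment from $(k,3k/2+z)$ to $(k,3k/2+z+1)$. The neighbors of $R(k,z)$ are
\[
L(k,z),\qquad L(k+1,z-1),\qquad L(k+1,z-2).
\]
The wall bisects the triangles $a_k=R(k,0)$ and $b_k=L(k+1,-1)$ for $0\le k<n$. If $N$ is odd, it also bisects $a_n=R(n,0)$.

Let $W$ be the graph whose vertices are the $b_k$ and all $L(k,z),R(k,z)$ with $k\ge0$ and $0\le z<N-2k$. Its edges are all adjacencies among them except the edges $a_kb_k$. Put $s_z=L(0,z)$. The terminals of $W$, in order, are
\[
s_{N-1},\dots,s_0,\ a_0,b_0,a_1,b_1,\dots .
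\]
Each has degree one. The $a_k$ and $b_k$ are the \emph{wall terminals}.

A sheet of $W$ is \emph{bare} if it covers no wall terminal. It is \emph{closed} if it covers both or neither of $a_k,b_k$ for each $k<n$, and covers $a_n$ when $N$ is odd.

\begin{lem}\label{lem:sheets}
Closed sheets correspond to the systems in the sets $\N(p)$ with $p$ of order $n$. The $k$th exit is $1$ exactly when $a_k$ and $b_k$ are covered. Bare sheets correspond to the systems in the sets $\D(p)$ with $p$ of order $\lceil N/2\rceil$. In both cases, $s_z$ is covered if and only if $z\notin p$.
\end{lem}

\begin{proof}
Let $p^k$ be the set of $z$ with $0\le z<N-2k$ for which $L(k,z)R(k,z)$ is not in the sheet. Add the edge $a_kb_k$ for every uncovered pair. For $k<n$, the triangles $R(k,z)$ with $z\in p^k$ are now matched with the triangles $L(k+1,z)$ with $z\in\{-1\}\cup p^{k+1}$.

Each of these edges lowers $z$ by $1$ or $2$, so they preserve order. Hence $p^k_1\in\{0,1\}$ and $(p^k)'\mv{-2}p^{k+1}$. Moreover, $p^k_1=0$ exactly when $a_kb_k$ was added. The set $p^n$ is empty, except for a bare sheet with $N$ odd, where $p^n=(0)$.

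Conversely, the entries of $p^k$ in any of the stated systems lie in $[0,N-2k)$, by descending induction on $k$. So each system comes from a unique sheet.
\end{proof}

\subsection{Folding a totally symmetric tiling}
The sector between the angles $30^\circ$ and $90^\circ$ is a fundamental domain for $\TS_N$. A lozenge that crosses one of its two rays is fixed by the reflection in that ray, so no condition is imposed there.

The wall bisects this sector. Omit the edges $a_kb_k$ from the matching. Let $A$ be the part above the wall and $B$ the mirror image of the part below it. This identifies $\TS_N$ with the pairs of sheets of $W$ that satisfy the following condition.
\begin{enumerate}
\item[$(*)$] No wall terminal is covered by both sheets. For $k<n$, the terminals $a_k,b_k$ are both active or both inactive. For odd $N$, the terminal $a_n$ is active.
\end{enumerate}
The number of inactive pairs $a_k,b_k$ is $\ax(\pi)$. Sorting preserves both $(*)$ and this number.

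\begin{pro}\label{pro:foldTS}
In the following, all displayed states have order $n$.
\begin{enumerate}
\item[(i)] $\TS_{2n}$ is in bijection with the set of data
\[
S\in\D(p),\qquad p\mv{0}r\prec q,\qquad T\in\N^1(q).
\]
Here $\ax(\pi)$ is the number of exits of $T$ equal to $0$.
\item[(ii)] $\TS_{2n+1}$ is in bijection with the product of $\{0,1\}$ and the set of data
\[
S\in\N^1(q),\qquad q\mv{0}r\prec y\mv{-2}t\ \text{ with } r\ge1,\qquad T\in\D(t).
\]
\end{enumerate}
\end{pro}

\begin{proof}
Apply Lemma~\ref{lem:sort}. Under $(*)$, the active wall terminals come after the active $s_z$, and their classes read $R,L,R,\dots$. All $s_z$ are in class $L$.

(i) The number of active wall terminals is even, and hence so is the number of active $s_z$. Thus the pair is sorted if and only if $B$ covers all active wall terminals and the active $s_z$, from the top, are covered by $A,B,\dots,A,B$.

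The first condition says that $A$ is bare and $B$ is closed, so $A\in\D(p)$ and $B\in\N(q)$ by Lemma~\ref{lem:sheets}. The second says that the elements of the symmetric difference of $p$ and $q$, from the bottom, belong to $p,q,\dots,p,q$. Equivalently,
\begin{equation}\label{eq:count}
0\le\#\{i:p_i\le z\}-\#\{i:q_i\le z\}\le1\qquad\text{for all } z,
\end{equation}
which is the relation $p\trianglelefteq q$.

If $B$ has $e$ exits equal to $1$, the word has length $|p\setminus q|+e$. Use its first $|p\setminus q|$ letters to choose $r$ by Lemma~\ref{lem:mj}(i). Use the others to color the exits.

(ii) Now both numbers are odd. The pair is sorted if and only if $A$ covers all active wall terminals and the active $s_z$ are covered by $A,B,\dots,A$. So $A\in\N(q)$ with $q$ of order $n$, and $B\in\D(p)$ with $p=(0,y)$ of order $n+1$. The alternation is again \eqref{eq:count}. Since $q\ge0$, it is equivalent to $q\trianglelefteq y$.

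If $A$ has $e$ exits equal to $1$, there are $(2|q\setminus p|+1)+(2e+1)$ active terminals. So the word has length $|q\setminus p|+e+1$.

By Lemma~\ref{lem:mj}(i), the chains $q\mv{0}r\prec y$ correspond to the colorings of $q\setminus y$. If $q\ge1$, this set is $q\setminus p$, and $r\ge1$ always holds. Otherwise it is $(q\setminus p)\cup\{0\}$, and $r\ge1$ says that $0$ has color $1$. In both cases the first $|q\setminus p|$ letters choose a chain with $r\ge1$. The next $e$ letters color the exits of $A$, and one letter remains.

Finally, a system in $\D(p)$ is the same as a move $y\mv{-2}t$ followed by a system in $\D(t)$.
\end{proof}

\begin{exa}
Let $\pi\in\TS_4$ have rows $4321$, $3110$, $2100$, $1000$. Both sheets contain $s_3R(0,3)$. Their other edges are
\begin{align*}
A:&\quad R(0,1)b_0,\quad R(0,2)L(1,1),\quad L(1,0)a_1,\quad R(1,1)b_1,\\
B:&\quad s_2R(0,2),\quad s_0a_0,\quad R(0,1)L(1,0),\quad L(1,1)R(1,1).
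\end{align*}
The active terminals are $s_2,s_0,a_0,b_0,a_1,b_1$. The three paths join $s_2$ to $b_1$, $s_0$ to $a_0$, and $b_0$ to $a_1$. The word is $101$. After sorting we obtain $S=((0,1),(0))$, $r=(1,2)$, and $T=((1,2),(1))$ with exit colors $0,1$.
\end{exa}

\section{The bijection $\phi$}

\subsection{The map $\phi$}
Let $\pi\in\TS_{2n}$. We extract a colored move from one system, remove the jump, and then push one colored move into each system.

\medskip\noindent
{\bf Algorithm C.}
\begin{enumerate}
\item[(C1)] Fold $\pi$ by Proposition~\ref{pro:foldTS}(i), obtaining $S\in\D(p)$, $p\mv{0}r\prec q$ and $T\in\N^1(q)$.
\item[(C2)] Use \eqref{eq:A} backwards on $T$. This gives $p\mv{0}r\prec q\lo{-1}t$ and $T_1\in\D(t)$.
\item[(C3)] Switch the colored move twice to the left, obtaining $p\lo{-1}u\mv{0}x\prec t$.
\item[(C4)] Apply algorithm B to $u\mv{0}x\prec t$ and $T_1$. This gives $p\lo{-1}u\hi{0}\tilde t$ and $T_2\in\D(\tilde t)$.
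\item[(C5)] Switch the two moves, obtaining $p\hi{0}v\lo{-1}\tilde t$.
\item[(C6)] By \eqref{eq:rev}, read the first move as $v\lo{-1}p$. Apply \eqref{eq:A} to this move and $S$, and also to $v\lo{-1}\tilde t$ and $T_2$. The two resulting systems in $\N^1(v)$, in this order, form $\phi(\pi)$.
\end{enumerate}

\begin{exa}
Let $\pi\in\TS_4$ have rows $4443$, $4321$, $4211$, $3110$, so that $\ax(\pi)=1$. Its sheets are already sorted. They give $S=((0,2),(0))$ and $T=((0,2),(1))$, with exit color $0$. The chains produced by (C2)--(C5) are
\begin{gather*}
(0,2)\mv{0}(0,2)\prec(0,2)\lo{-1}(0,1),\\
(0,2)\lo{-1}(0,1)\mv{0}(0,1)\prec(0,1),\\
(0,2)\lo{-1}(0,1)\hi{0}(0,2),\\
(0,2)\hi{0}(0,3)\lo{-1}(0,2).
\end{gather*}
Both systems of $\phi(\pi)$ are $((0,3),(1))$, with exit color $0$.
\end{exa}

\subsection{The map $\phi^{-1}$}

\begin{pro}\label{pro:phi}
The map $\phi$ is a bijection from $\TS_{2n}$ to $\widehat\PP_n$, inverted by undoing (C6), \dots, (C1) in turn. The second system of $\phi(\pi)$ has $\ax(\pi)$ exits equal to $0$.
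\end{pro}

\begin{proof}
For each stage, consider the set of all data of the displayed form, including a system in $\D$ at each end of the chain from (C2) to (C5). Consecutive sets are in bijection: by Proposition~\ref{pro:foldTS} for (C1), by \eqref{eq:A} for (C2) and (C6), and by the switches for (C3) and (C5).

For (C4), the existence of $S\in\D(p)$ gives $p\ge0$. Hence $u\ge-1$ in all data both before and after this stage, and Proposition~\ref{pro:B} applies. The last set is $\bigsqcup_v\N^1(v)\times\N^1(v)=\widehat\PP_n$.

Suppose that $T$ has $e$ exits equal to $1$, so that $\ax(\pi)=n-e$. The move extracted in (C2) has $e$ low steps. The switches preserve this number, and (C4) does not touch that move. In (C6), these steps become the exits equal to $1$ of the second system.
\end{proof}

\section{The bijection $\psi$}

\subsection{A replacement at the wall}
The odd case needs one more cascade, which releases two colors at every exit. Its input is a state $w\ge0$ of order $n$, a move $w\lo{0}q$, and a system $S=(q,y,\dots)\in\N^1(q)$. For $n=1$ the state $y$ is empty. One round produces two bits and a chain $w'\mv{-2}x\lo{0}y$ with $x\ge0$.

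\medskip\noindent
{\bf Algorithm D.}
\begin{enumerate}
\item[(D1)] Suppose $w_1=1$. Then $q_1=1$, so both the lowest step and the first exit are colored. These colors are the two bits. Switch $w'\lo{0}q'\mv{-2}y$ into $w'\mv{-2}x\lo{0}y$.
\item[(D2)] Suppose $w_1=0$. Let $m\ge0$ be the largest integer such that $w$ begins with $0,1,\dots,m$ and $y$ begins with $0,1,\dots,m-1$. Let $\bar w,\bar q,\bar y$ be what remains of $w,q,y$ after deleting their first $m+1,m+1,m$ entries. Switch
\[
\bar w\lo{0}\bar q\mv{-2}\bar y\qquad\text{into}\qquad\bar w\mv{-2}\bar x\lo{0}\bar y,
\]
and put $x=(0,1,\dots,m-1,\bar x)$.

Among the lowest $m+1$ steps of $w\mv{0}q$, the first $b$ are low and the others are high, for some $0\le b\le m+1$. If $b\ge1$, let $\gamma$ be the word of their $b$ colors and form $0^{m+1-b}1\gamma$. If $b=0$, let $\gamma$ be the color of the exit $q_1=1$ and form $0^{m+1}\gamma$. The first two letters of this word are the two bits. The other $m$ letters color the lowest $m$ steps of $x\mv{0}y$.
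\item[(D3)] If $n>1$, repeat with $x\lo{0}y$ and the rest $(y,\dots)$ of $S$.
\end{enumerate}
The output consists of the $2n$ bits and the system $(w,x,\dots)$.

\begin{pro}\label{pro:D}
For each state $w\ge0$ of order $n$, algorithm D is a bijection
\[
\{\,w\lo{0}q,\ S\in\N^1(q)\,\}\longleftrightarrow\{0,1\}^{2n}\times\N(w).
\]
\end{pro}

\begin{proof}
The case $n=0$ is trivial. For $n\ge1$, both sides are empty unless $w_1\in\{0,1\}$. Fix a state $y\ge0$ of order $n-1$. Let $X$ be the set of moves $w\lo{0}q$ with $q_1\in\{0,1\}$ and $q'\mv{-2}y$, with an extra color if $q_1=1$. Let $Y$ be the set of chains $w'\mv{-2}x\lo{0}y$ with $x\ge0$. By induction, it suffices to show that one round is a bijection from $X$ to $\{0,1\}^2\times Y$.

If $w_1=1$ then $w'\ge2$. So $q'\ge2$ and $x\ge0$ hold automatically, and Lemma~\ref{lem:mm} gives the assertion.

Let $w_1=0$. The number $m$ depends only on $w$ and $y$. By its maximality, $\bar w\ge m+2$ or $\bar y\ge m+1$, with both statements vacuous if these states are empty. In either case, every chain $\bar w\mv{0}\bar q\mv{-2}\bar y$ has $\bar q\ge m+2$, and every chain $\bar w\mv{-2}\bar x\mv{0}\bar y$ has $\bar x\ge m$. So these chains place no restriction on the lower particles.

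In $X$, every $b\in\{0,\dots,m+1\}$ is allowed, because $q_{i+1}\in\{i,i+1\}$ can always step to $y_i=i-1$ for $1\le i\le m$. Thus an element of $X$ is a colored chain of the first kind together with a pair $(b,\gamma)$.

In $Y$, the inequalities $x\ge0$ and $x_i\le y_i$ force $x$ to begin with $0,\dots,m-1$. So the lowest $m$ steps of $x\mv{0}y$ are low. Thus an element of $Y$ is a colored chain of the second kind together with $m$ colors.

The two kinds of chains are matched by the switch. Every binary word of length $m+2$ arises from exactly one pair $(b,\gamma)$: the position of its first $1$ determines $b$, with $b=0$ when the first $m+1$ letters vanish. This completes the proof.
\end{proof}

\begin{exa}
Let $w=(0,1)$ and $y=(0)$, so that $m=1$. The state $q=(0,1)$ has $b=2$ and gives the words $100,101,110,111$. The state $q=(0,2)$ has $b=1$ and gives $010,011$. The state $q=(1,2)$ has $b=0$ and gives $000,001$.
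\end{exa}

\subsection{The map $\psi$}
Let $\pi\in\TS_{2n+1}$.

\medskip\noindent
{\bf Algorithm E.}
\begin{enumerate}
\item[(E1)] Fold $\pi$ by Proposition~\ref{pro:foldTS}(ii). This gives a bit, $S\in\N^1(q)$, a chain $q\mv{0}r\prec y\mv{-2}t$ with $r\ge1$, and $T\in\D(t)$.
\item[(E2)] Switch $r\prec y\mv{-2}t$ into $r\mv{-2}x\prec t$. With $u=r-1\ge0$, the chain becomes $q\mv{-1}u$ together with $u-1\mv{0}x\prec t$.
\item[(E3)] Apply algorithm B to the latter chain and $T$. This gives $q\mv{-1}u\hi{-1}\tilde t$ and $\tilde T\in\D(\tilde t)$.
\item[(E4)] Switch the two moves, obtaining $q\hi{-1}w\mv{-1}\tilde t$.
\item[(E5)] Apply algorithm A to $w\mv{-1}\tilde t$ and $\tilde T$, obtaining a system in $\N(w)$.
\item[(E6)] By \eqref{eq:rev}, read the first move as $w\lo{0}q$. Apply algorithm D to it and $S$, obtaining $2n$ bits and another system in $\N(w)$.
\end{enumerate}
The systems from (E6) and (E5), with their exits colored by the $2n$ bits, form an element of $\overline\PP_n$. Together with the bit from (E1), this is $\psi(\pi)$.

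\begin{pro}\label{pro:psi}
The map $\psi$ is a bijection from $\TS_{2n+1}$ to $\{0,1\}\times\overline\PP_n$.
\end{pro}

\begin{proof}
As before, each stage is a bijection onto the set of all data of the next form. Only the lower bounds need attention.

The switch in (E2) fixes $r$, so it respects the condition $r\ge1$. This condition is $u-1\ge-1$, the hypothesis of Proposition~\ref{pro:B}. After (E3) it is automatic, because $u_i\ge\tilde t_i\ge0$. Hence the switch in (E4) acts on an unrestricted set of chains. Likewise $w_i\ge\tilde t_i\ge0$, so Proposition~\ref{pro:D} applies in (E6).
\end{proof}

Propositions \ref{pro:phi} and \ref{pro:psi} prove Theorem~\ref{thm:paths}.

\section{The factorizations}

Let $V$ be the graph of the triangles that meet the interior of the sector between the angles $60^\circ$ and $120^\circ$, without the edges $a_kb_k$ and their mirror images. Its terminals are the wall terminals and their mirror images $a_k^*,b_k^*$ in the vertical axis, in the order
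\[
\dots,b_1^*,a_1^*,b_0^*,a_0^*,\ a_0,b_0,a_1,b_1,\dots .
\]
Their classes alternate along this list. A sheet of $V$ is the same as a pair of sheets of $W$, one for the left half and one for the right half, that cover the same terminals $s_z$.

\begin{lem}\label{lem:cstc}
The set $\CT_{2n}$ is in bijection with $\bigsqcup_p\D(p)\times\D(p)$, where $p$ has order $n$. The set $\CT_{2n+2}$ is in bijection with $\PP_n$.
\end{lem}

\begin{proof}
A tiling that is symmetric about the wall contains all the edges $a_kb_k$. So $\CT_{2n}$ corresponds to the sheets of $V$ that cover no terminal. Lemma~\ref{lem:sheets} gives the first assertion.

For the second, take $(p^0,\dots,p^n)\in\D(p)$ and write $p^k=(0,w^k+1)$. The condition $(p^k)'\mv{-2}p^{k+1}$ says that $w^k_1\in\{0,1\}$ and $(w^k)'\mv{-2}w^{k+1}$. This is a bijection from $\D(p)$ to $\N(w^0)$.
\end{proof}

\begin{pro}\label{pro:foldCS}
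There are bijections
\[
\CS_{2n}\longleftrightarrow\widehat\PP_n\times\CT_{2n},\qquad
\CS_{2n+1}\longleftrightarrow\{0,1\}\times\widehat\PP_n\times\CT_{2n+2}.
\]
In both, $\ax(\pi)$ is the number of exits equal to $0$ in the second system of the element of $\widehat\PP_n$.
\end{pro}

\begin{proof}
The sector between $0^\circ$ and $120^\circ$ is a fundamental domain for the rotation. Let $A$ be the part of the matching in $V$. Let $B$ be the mirror image in the wall of the part between $0^\circ$ and $60^\circ$. This reflection agrees with the rotation on the ray at $0^\circ$. Hence $\CS_N$ is identified with the pairs of sheets of $V$ that satisfy $(*)$ on both walls.

The inactive terminals come in adjacent pairs, so the classes of the active terminals still alternate. The first of them is in $R$ for even $N$, and in $L$ for odd $N$. Therefore a pair is sorted if and only if all its active terminals are covered by $B$ for even $N$, and by $A$ for odd $N$.

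By Lemmas \ref{lem:sheets} and \ref{lem:cstc}, the sheet that covers no terminal is an element of $\CT_{2\lceil N/2\rceil}$. The other sheet is an element of $\PP_n$, with the right half as its second system. The word of Lemma~\ref{lem:sort} has one letter for each exit equal to $1$, and one more letter if $N$ is odd. The exits equal to $0$ in the second system correspond to the inactive pairs $a_k,b_k$, of which there are $\ax(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fact}]
Composing the maps of Proposition~\ref{pro:foldCS} with $\phi^{-1}$ gives \eqref{eq:b1} and \eqref{eq:b2}, together with the statement about $\ax$. Since $\overline\PP_n=\{0,1\}^{2n}\times\PP_n$, the map $\psi$ and Lemma~\ref{lem:cstc} give \eqref{eq:b3}.
\end{proof}

Sorting takes $O(n^2)$ operations. Every other stage uses $O(n)$ switches or rounds, each of cost $O(n)$. This proves the bound stated in the introduction.

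\begin{cor}
For $n\ge0$,
\[
\sum_{\pi\in\CS_{2n}}z^{\ax(\pi)}=|\CT_{2n}|\sum_{\pi\in\TS_{2n}}z^{\ax(\pi)} .
\]
\end{cor}

For $n=2$, the sum on the right is $4z^2+22z+40$, and $|\CT_4|=2$.

\begin{cor}\label{cor:last}
For $N\ge1$, there is an explicit bijection
\[
\TS_{N-1}\times\TS_N\longleftrightarrow\{0,1\}^{N-1}\times\CS_N .
\]
Consequently, \eqref{eq:ts} follows from \eqref{eq:cs}.
\end{cor}

\begin{proof}
Apply \eqref{eq:b3} to the factor of odd side. Then apply \eqref{eq:b1} if $N$ is even, and \eqref{eq:b2} if $N$ is odd.

Let $t_N$ be the product in \eqref{eq:ts}, and let $d_N$ be the same product restricted to $i<j<k$. A multiset of three indices gives two cyclic orbits if the indices are distinct, and one orbit otherwise. So \eqref{eq:cs} says that $|\CS_N|=t_Nd_N$. For $M\ge1$, put $f(s)=(s+M-1)/(s+M-2)$. Then
\[
\frac{t_M}{t_{M-1}}=\prod_{1\le i\le j\le M}f(i+j),\qquad
\frac{d_{M+1}}{d_M}=\prod_{2\le i\le j\le M}f(i+j).
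\]
The quotient of these products is $\prod_{j=1}^Mf(j+1)=2$. Hence $t_{N-1}=2^{N-1}d_N$, and so $t_{N-1}t_N=2^{N-1}|\CS_N|$. By the bijection, the numbers $|\TS_N|$ satisfy the same recurrence, and $|\TS_0|=t_0=1$.
\end{proof}

\section{Concluding remarks}

The sets $\TS_{2n}$ and $\TS_{2n+1}$ are both colored versions of $\PP_n$, and they differ in which exits carry a color. This parallels the relation found in \cite{EFHH} between tableaux with at most $2d$ and at most $2d+1$ rows.

Two questions remain. First, our proof of \eqref{eq:ts} is bijective only relative to Andrews' formula. By Corollary~\ref{cor:last}, a combinatorial proof of \eqref{eq:cs} would now give one for \eqref{eq:ts} as well. Second, our maps do not keep track of the number of orbits of cubes, which is the statistic in the $q$-analogue \cite{KKZ}. It would be interesting to find a statistic on colored path systems with the same distribution.

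\begin{thebibliography}{99}

\bibitem{Andrews} G. E. Andrews, Plane partitions (III): the weak Macdonald conjecture, Invent. Math. 53 (1979), 193--225.

\bibitem{APS} G. E. Andrews, P. Paule, C. Schneider, Plane partitions VI: Stembridge's TSPP theorem, Adv. in Appl. Math. 34 (2005), 709--739.

\bibitem{BK} E. A. Bender, D. E. Knuth, Enumeration of plane partitions, J. Combin. Theory Ser. A 13 (1972), 40--54.

\bibitem{Byun} S. H. Byun, A reflection principle for nonintersecting paths and lozenge tilings with free boundaries, arXiv:2508.12135.

\bibitem{Ciucu-97} M. Ciucu, Enumeration of perfect matchings in graphs with reflective symmetry, J. Combin. Theory Ser. A 77 (1997), 67--97.

\bibitem{Ciucu-99} M. Ciucu, The equivalence between enumerating cyclically symmetric, self-complementary and totally symmetric, self-complementary plane partitions, J. Combin. Theory Ser. A 86 (1999), 382--389.

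\bibitem{Ciucu-4} M. Ciucu, Four factorization formulas for plane partitions, arXiv:1503.07915.

\bibitem{CK-II} M. Ciucu, C. Krattenthaler, Plane partitions II: $5\frac12$ symmetry classes, arXiv:math/9808018.

\bibitem{CK-holes} M. Ciucu, C. Krattenthaler, A factorization theorem for lozenge tilings of a hexagon with triangular holes, arXiv:1403.3323.

\bibitem{EFHH} S.-P. Eu, T.-S. Fu, J. T. Hou, T.-W. Hsu, Standard Young tableaux and colored Motzkin paths, J. Combin. Theory Ser. A 120 (2013), 1786--1803.

\bibitem{Fomin} S. Fomin, Schur operators and Knuth correspondences, J. Combin. Theory Ser. A 72 (1995), 277--292.

\bibitem{FK} M. Fulmek, M. Kleber, Bijective proofs for Schur function identities which imply Dodgson's condensation formula and Pl\"ucker relations, Electron. J. Combin. 8 (2001), R16.

\bibitem{Gordon} B. Gordon, Notes on plane partitions V, J. Combin. Theory Ser. B 11 (1971), 157--168.

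\bibitem{KKZ} C. Koutschan, M. Kauers, D. Zeilberger, Proof of George Andrews's and David Robbins's $q$-TSPP conjecture, Proc. Natl. Acad. Sci. USA 108 (2011), 2196--2199.

\bibitem{Kuperberg} G. Kuperberg, Symmetries of plane partitions and the permanent-determinant method, J. Combin. Theory Ser. A 68 (1994), 115--151.

\bibitem{MRR} W. H. Mills, D. P. Robbins, H. Rumsey, Enumeration of a symmetry class of plane partitions, Discrete Math. 67 (1987), 43--55.

\bibitem{Okada} S. Okada, On the generating functions for certain classes of plane partitions, J. Combin. Theory Ser. A 51 (1989), 1--23.

\bibitem{Stanley} R. P. Stanley, Symmetries of plane partitions, J. Combin. Theory Ser. A 43 (1986), 103--113.

\bibitem{Stembridge} J. R. Stembridge, The enumeration of totally symmetric plane partitions, Adv. Math. 111 (1995), 227--243.

\end{thebibliography}

\end{document}
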